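\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dt}{\partial_t}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\sym}{sym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\Large\bfseries Visco-plasticity with a dislocation energy and\\[2mm]
non-linear hardening: existence and non-existence}\\[5mm]
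Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
\textbf{Abstract:} We study a strain gradient model of visco-plasticity whose energy controls the curl of the plastic strain, but not its full gradient. R\"oger and Schweizer proved existence for this model in the absence of hardening energies. We prove existence for a class of smooth non-quadratic hardening energies, with a general convex dissipation, on every bounded Lipschitz domain. We also show that convexity alone is not sufficient: there are admissible convex energies and a bounded load for which no solution exists on any time interval.

\medskip
\textbf{Key-words:} visco-plasticity, strain gradient plasticity, relative energy, div-curl lemma, non-existence

\medskip
\textbf{MSC:} 74C10, 49J45, 34G25
\end{quote}

\section{Introduction}

We investigate quasi-stationary evolutions in small strain visco-plasticity when the plastic strain $p$ is regularized only through the dislocation density $\curl p$. Such an energy does not make sequences of plastic strains compact, since gradients can oscillate freely. R\"oger and Schweizer \cite{RS} overcame this difficulty with compensated compactness, but they had to discard the hardening energies. Our aim is to find out how far that restriction is necessary.

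\subsection{Model and main results}

For a displacement $u$ and a plastic strain $p$, the energy of \cite{RS} is
\begin{equation}\label{W}
\cW(u,p)=\int_\Omega Q(\sym(\nabla u-p))+H_e(\nabla^su)+H_p(p)+|\curl p|^2+\delta|\nabla p|^r .
\end{equation}
The functions $Q$, $H_e$, $H_p$ are convex, and $H_e$, $H_p$ may take the value $+\infty$. Given a load $f$ and a convex dissipation potential $R$, one seeks $u$, $p$ and a back-stress $\Sigma$ with
\begin{align}
(f,-\Sigma)&\in\partial\cW(u,p),\label{bal}\\
\Sigma&\in\partial R(\dt p).\label{flow}
\end{align}
The first relation combines the balance of forces with the definition of $\Sigma$. The second is the flow rule.

For $\delta>0$, Theorem 2.5 of \cite{RS} provides solutions for all convex $H_e$ and $H_p$. For $\delta=0$, Theorem 2.6 of \cite{RS} requires $H_e\equiv0$ and $H_p\equiv0$. It also requires that $\Omega$ is simply connected with connected boundary, and that it is convex or of class $C^{1,1}$.

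\paragraph{Main results.}
We treat $\delta=0$. Theorem \ref{thm:ex} gives existence on every bounded Lipschitz domain. For $H_e\equiv0$ it keeps the general $Q$ and $R$ of \cite{RS} and admits, for example, every $H_p\in C^3$ with bounded and positive definite Hessian. For smooth and strongly convex $Q$, a function $H_e$ of the same kind can be added. The potential $R$ may have a yield threshold, which the growth conditions of \cite{RS} exclude.

The natural conjecture is that the theorem for $\delta>0$ remains true for $\delta=0$. Theorem \ref{thm:non} disproves it. We construct data that satisfy the assumptions of \cite{RS} on a rectangular box, with $Q(\zeta)=|\zeta|^2$, for which there is no solution at all.

The two theorems do not classify all energies. In the counterexample, both $H_e$ and $H_p$ take the value $+\infty$. We do not decide the case of $H_e\equiv0$ with an arbitrary convex $H_p$.

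\subsection{Discussion and comparison with the literature}

\paragraph{On the plasticity model.}
Models with $\curl p$ in the energy are analyzed in \cite{NCA,NN,KNNC,EHN}. These works use quadratic energies, so that \eqref{bal} is linear and stable under weak convergence. To our knowledge, \cite{RS} is the most general earlier result for non-quadratic energies \eqref{W} with $\delta=0$. The abstract theory of doubly non-linear equations, from \cite{CV} and \cite{MRS} to the recent work \cite{PRS}, uses compactness of energy sublevels, which fails here.

\paragraph{Methods of proof and relations to other mathematical results.}
The marginal energy, the time discretization and the use of a div-curl argument are taken from \cite{RS}. With hardening, the divergence of $\Sigma$ is no longer controlled, and we must show that oscillations do not develop. We use a relative energy in the sense of Dafermos \cite{Daf}. Propagation of compactness in time was used in visco-elasticity by Friesecke and Dolzmann \cite{FD}, and smoothness replaces compactness in the work of Mielke and Theil \cite{MT} on rate-independent systems. In our case the coefficient in the Gronwall inequality is $|\dt p|$, which need not be bounded. We therefore localize the energy inequality and apply the Gronwall lemma at each material point.

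The counterexample rests on an instability that can act in arbitrarily short times. Non-uniqueness caused by a lack of smoothness is known for related rate-independent problems \cite{BKS}. We turn the instability into non-existence with infinitely many steps that accumulate at $t=0$. This follows the pattern of Godunov's counterexample to Peano's theorem in Banach spaces \cite{God} and of Tsirelson's stochastic equation without strong solution, see \cite{YY}. The task here is to realize such a mechanism with local, convex and autonomous constitutive functions.

\medskip
Section \ref{s2} contains the assumptions and the precise results. In Section \ref{s3} we pass to the limit in approximate solutions, which are constructed in Section \ref{s4}. Section \ref{s5} is devoted to the counterexample.

\section{Model equations and assumptions}\label{s2}

From now on $\delta=0$. Let $\Omega\subset\R^3$ be a bounded Lipschitz domain and let $\Gamma_D\subset\partial\Omega$ be non-empty and relatively open. We write $\nabla^su=\sym\nabla u$ and take the curl of a matrix field row by row.

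\begin{assumption}[Energy and dissipation]\label{ass}
The functions $Q:\R^{3\times3}_s\to\R$ and $R:\R^{3\times3}\to\R$ are convex and satisfy, with $c,C>0$,
\[
c|\zeta|^2\le Q(\zeta)\le C|\zeta|^2,\qquad c|\xi|^2\le R(\xi)\le C(|\xi|+|\xi|^2).
\]
The functions $H_e:\R^{3\times3}_s\to[0,\infty]$ and $H_p:\R^{3\times3}\to[0,\infty]$ are convex, proper and lower semicontinuous, and $H_e(0)<\infty$.
\end{assumption}

With the stricter bound $R(\xi)\le C|\xi|^2$, this is Assumption 2.1 of \cite{RS}; the bounds on $R^*$ required there follow by duality.

\paragraph{Function spaces and boundary conditions.}
Let $V$ be the space of $u\in H^1(\Omega;\R^3)$ that vanish on $\Gamma_D$. Let $X=H_0(\Omega,\curl)$ be the closure of $C_c^\infty(\Omega;\R^{3\times3})$ in the norm $\|p\|+\|\curl p\|$, where $\|\cdot\|$ is the norm of $L^2=L^2(\Omega)$. We regard $\cW$ as a functional on $V\times L^2$, with value $+\infty$ for $p\notin X$, and set $\cR(q)=\int_\Omega R(q)$. The data satisfy
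\begin{equation}\label{data}
f\in H^1(0,T;V^*),\qquad p_0\in X,\qquad \int_\Omega H_p(p_0)<\infty .
\end{equation}
Finiteness of the initial energy is also used in the a priori estimates of \cite{RS}.

\paragraph{Weak formulation.}
The marginal energy is
\[
\cE(p;f)=\inf_{u\in V}\big(\cW(u,p)-\la f,u\ra\big).
\]
We denote by $\fE(p,f)$ the set of minimizers of $u\mapsto\int_\Omega Q(\sym(\nabla u-p))+H_e(\nabla^su)-\la f,u\ra$. By \cite[Lemma A.1]{RS}, this set is non-empty, its elements satisfy
\begin{equation}\label{ubound}
\|u\|_V\le C(1+\|p\|+\|f\|_{V^*}),
\end{equation}
and the minimal value is convex in $p$ and locally Lipschitz in $(p,f)$. Hence $\cE$ is sequentially lower semicontinuous for weak convergence of $p$ in $L^2$ and strong convergence of $f$.

Relation \eqref{bal} holds if and only if $u\in\fE(p,f)$ and $-\Sigma\in\partial\cE(p;f)$. In that case, the subgradient inequality for $\cW$ gives
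\begin{equation}\label{subg}
\cE(\tilde p;\tilde f)\ge\cE(p;f)-\la\Sigma,\tilde p-p\ra-\la\tilde f-f,\tilde u\ra\qquad\text{for all }\tilde u\in\fE(\tilde p,\tilde f).
\end{equation}

\begin{definition}[Weak solution, {\cite[Definition 2.3]{RS}}]\label{def:weak}
Let $p\in H^1(0,T;L^2)\cap L^2(0,T;X)$ with $p(0)=p_0$, and let $\Sigma\in L^2(0,T;L^2)$. The pair $(p,\Sigma)$ is a weak solution if, for almost every $t$, we have $-\Sigma(t)\in\partial\cE(p(t);f(t))$ and
\[
\big[\cE(p;f)\big]_0^t+\int_0^t\cR(\dt p)+\cR^*(\Sigma)\le-\int_0^t\inf_{\tilde u\in\fE(p,f)}\la\dt f,\tilde u\ra .
\]
\end{definition}

\begin{proposition}[Solution concepts]\label{prop:concepts}
Let $p$ and $\Sigma$ have the regularity and the initial value of Definition \ref{def:weak}.
\begin{enumerate}
\item If \eqref{bal}--\eqref{flow} hold almost everywhere for some $u\in L^2(0,T;V)$, then $(p,\Sigma)$ is a weak solution, and for every $t$
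\[
\big[\cE(p;f)\big]_0^t+\int_0^t\cR(\dt p)+\cR^*(\Sigma)=-\int_0^t\la\dt f,u\ra .
\]
\item If $Q(\zeta)=|\zeta|^2$, every weak solution satisfies \eqref{bal}--\eqref{flow} for some $u\in L^2(0,T;V)$.
\end{enumerate}
\end{proposition}

The proof is given in Appendix \ref{app}.

\paragraph{Main results.}
We write $H(y|x)=H(y)-H(x)-DH(x)\cdot(y-x)$.

\begin{definition}[Regular density]
A convex function $H\in C^2(\R^d;[0,\infty))$ is regular if $D^2H$ is bounded and if, for every $\rho>0$, there is $C_\rho$ with
\begin{equation}\label{reg}
|DH(y)-DH(x)-D^2H(x)(y-x)|\le C_\rho\,H(y|x)\qquad\text{for }|x|\le\rho,\ y\in\R^d.
\end{equation}
\end{definition}

Non-negative quadratic forms, including zero, are regular. So is every non-negative $H\in C^3$ with bounded and pointwise positive definite Hessian. Indeed, for $|y-x|\le1$ the left-hand side of \eqref{reg} is at most $C|y-x|^2$, and $H(y|x)\ge c|y-x|^2$. For $|y-x|\ge1$ it is at most $C|y-x|$, and $H(y|x)\ge c|y-x|$ by convexity. Regularity is preserved under sums and linear substitutions. An example with a saturating hardening stress is $H_p(p)=(1+|\operatorname{dev}\sym p|^2)^{1/2}$.

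\begin{theorem}[Existence for $\delta=0$]\label{thm:ex}
Let $\Omega$ be a bounded Lipschitz domain, and let Assumption \ref{ass} and \eqref{data} hold. Assume one of the following:
\begin{enumerate}
\item[(a)] $H_e\equiv0$ and $H_p$ is regular.
\item[(b)] $Q$, $H_e$, $H_p$ are regular and $Q$ is strongly convex.
\item[(c)] $H_e\equiv0$, $H_p$ has a Lipschitz gradient, and $R$ is strongly convex.
\end{enumerate}
Then \eqref{bal}--\eqref{flow} has a solution with $p(0)=p_0$ and
\[
u\in L^\infty(0,T;V),\qquad p\in H^1(0,T;L^2)\cap L^\infty(0,T;X),\qquad\Sigma\in L^2(0,T;L^2).
\]
In particular, $(p,\Sigma)$ is a weak solution and satisfies the energy identity.
\end{theorem}

Case (a) with $H_p\equiv0$ contains \cite[Theorem 2.6]{RS}.

\begin{theorem}[Non-existence for $\delta=0$]\label{thm:non}
There is a rectangular box $\Omega$, with $\Gamma_D$ a pair of opposite faces, and there are data with the following properties.
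\begin{enumerate}
\item $Q(\zeta)=|\zeta|^2$, and $R$ is convex with $c|\xi|^2\le R(\xi)\le C|\xi|^2$.
\item $H_e$ is the indicator function of a compact convex polygon that contains $0$. $H_p$ is a non-negative quadratic form on a subspace and $+\infty$ elsewhere.
\item $p_0$ satisfies \eqref{data}, and $f\in L^\infty(\Omega\times(0,\infty))\cap W^{1,\infty}(0,\infty;V^*)$.
\item There is no weak solution on $(0,T)$, for any $T>0$.
\end{enumerate}
\end{theorem}

\section{Stability results}\label{s3}

We work under the hypotheses of Theorem \ref{thm:ex} and split $\cW=\cW_0+\int_\Omega H(Z)$. In cases (a) and (c) we set
\[
Z=p,\qquad H=H_p,\qquad g=f.
\]
In case (b) we set
\[
Z=(\nabla^su,p),\qquad H(E,p)=Q(E-\sym p)+H_e(E)+H_p(p),\qquad g=0,
\]
so that $\cW_0=\|\curl p\|^2$. In all cases $DH$ is Lipschitz, and $H$ is regular in cases (a) and (b). Let $\cE_0(p;g)$ be the marginal energy of $\cW_0$. Inequality \eqref{subg} and Lemma \ref{chain} also apply to $\cW_0$; in case (b), every $u$ counts as a minimizer.

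For $N$ a power of $2$, let $\tau=T/N$ and $f_k=f(k\tau)$. A bar denotes the interpolation with the $k$-th value on $((k-1)\tau,k\tau]$, and a hat denotes the piecewise affine interpolation. We call $t\in(0,T]$ dyadic if it is a grid point for all large $N$.

\begin{assumption}[Approximate solutions]\label{ass:approx}
We are given $u_0\in\fE(p_0,f_0)$ and, for $1\le k\le N$, solutions of
\begin{equation}\label{disc}
(f_k,-\Sigma_k)\in\partial\cW(u_k,p_k),\qquad\Sigma_k\in\partial R\Big(\frac{p_k-p_{k-1}}\tau\Big).
\end{equation}
Uniformly in $N$, the functions $\bar u^N$, $\bar p^N$, $\bar\Sigma^N$, $\hat Z^N$ are bounded in $L^\infty(0,T;V)$, $L^\infty(0,T;X)$, $L^2(0,T;L^2)$, $H^1(0,T;L^2)$, respectively.
\end{assumption}

We pass to a subsequence with weak limits $u$, $p$, $\Sigma$, $Z$, and with $DH(\bar Z^N)\rightharpoonup\Gamma$ in $L^2(0,T;L^2)$. The last bound gives
\begin{equation}\label{hold}
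\|\bar Z^N(t)-\bar Z^N(s)\|\le C(|t-s|+\tau)^{1/2},\qquad\|\bar Z^N(t)-\hat Z^N(t)\|\le C\tau^{1/2}.
\end{equation}
Thus $\bar Z^N(t)\rightharpoonup Z(t)$ for every $t$. We set $\Xi^N=\bar\Sigma^N+D_pH(\bar Z^N)$ and denote its weak limit by $\Xi=\Sigma+\Gamma_p$. By \eqref{disc},
\begin{equation}\label{W0}
(\bar g^N,-\Xi^N)\in\partial\cW_0(\bar u^N,\bar p^N).
\end{equation}

\begin{proposition}\label{prop:stab}
Under Assumption \ref{ass:approx}, the limit $(u,p,\Sigma)$ solves \eqref{bal}--\eqref{flow}.
\end{proposition}

\subsection{The energy inequality and its localization}

\begin{lemma}[Div-curl argument]\label{divcurl}
Let $q^N$ be bounded in $L^\infty(0,T;X)$, satisfy the first estimate in \eqref{hold}, and converge weakly to $q$. Then $\int_0^t\la\Xi^N,q^N\ra\to\int_0^t\la\Xi,q\ra$ for every $t$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the orthogonal projection of $L^2$ onto $\nabla H^1_0(\Omega;\R^3)\subset X$. For $\psi\in H^1_0$ we have $\cW_0(u+\psi,p+\nabla\psi)=\cW_0(u,p)$. Hence \eqref{W0} gives $\la\Xi^N,\nabla\psi\ra=\la\bar g^N,\psi\ra$, and $\Pi\Xi^N$ converges strongly in $L^2(0,T;L^2)$.

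The fields $(1-\Pi)q^N$ are divergence-free and bounded in $L^\infty(0,T;X)$. On a bounded Lipschitz domain, the divergence-free fields in $X$ embed compactly into $L^2$, see \cite{BPS}. By the Arzel\`a--Ascoli theorem, $(1-\Pi)q^N$ converges strongly in $L^2(0,T;L^2)$. Both terms in $\la\Pi\Xi^N,q^N\ra+\la\Xi^N,(1-\Pi)q^N\ra$ therefore pass to the limit.
\end{proof}

\begin{lemma}[Global inequality]\label{global}
We have $(g,-\Xi)\in\partial\cW_0(u,p)$ for almost every time. For dyadic $t$,
\begin{equation}\label{glob}
\limsup_N\int_0^t\la\Xi^N,\dt\hat p^N\ra\le\int_0^t\la\Xi,\dt p\ra .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{divcurl}, the pairing $\int_0^T\la\bar g^N,\bar u^N\ra-\la\Xi^N,\bar p^N\ra$ converges to the pairing of the limits. The first claim follows from \eqref{W0} and the maximal monotonicity of $\partial\cW_0$ on $L^2(0,T;V\times L^2)$.

We sum \eqref{subg} for $\cW_0$ over consecutive time steps and find
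\[
\int_0^t\la\Xi^N,\dt\hat p^N\ra\le\cE_0(p_0;g(0))-\cE_0(\bar p^N(t);g(t))-\int_0^t\la\dt g,\bar u^N(\cdot-\tau)\ra ,
\]
where $\bar u^N=u_0$ for negative times. By lower semicontinuity, the upper limit of the right-hand side is at most $-[\cE_0(p;g)]_0^t-\int_0^t\la\dt g,u\ra$. By Lemma \ref{chain}, this equals $\int_0^t\la\Xi,\dt p\ra$.
\end{proof}

We localize \eqref{glob} by proving the opposite inequality for the complementary weight. This avoids energy fluxes, which would involve $\dt u$.

\begin{lemma}[Local inequality]\label{local}
Let $\theta\in C_c^\infty(\Omega;[0,1])$ and let $t$ be dyadic. Then
\[
\limsup_N\int_0^t\!\!\int_\Omega\theta\big(\bar\Sigma^N\cdot\dt\hat p^N+DH(\bar Z^N)\cdot\dt\hat Z^N\big)\le\int_0^t\!\!\int_\Omega\theta\big(\Sigma\cdot\dt p+\Gamma\cdot\dt Z\big).
\]
\end{lemma}

\begin{proof}
Set $\vartheta=1-\theta$. For $h>0$ let $q_h^N(s)=(\hat p^N(s)-\hat p^N(s-h))/h$, with $\hat p^N=p_0$ for negative times. The flow rule in \eqref{disc}, Jensen's inequality in time, and $R\ge0=R(0)$ give
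\[
\int_0^t\la\bar\Sigma^N,\vartheta(\dt\hat p^N-q_h^N)\ra\ge\int_0^t\!\!\int_\Omega\vartheta\big(R(\dt\hat p^N)-R(q_h^N)\big)\ge0 .
\]
For $K^N=D_pH(\bar Z^N)$, Fubini's theorem gives
\[
\int_0^t\la K^N,\vartheta(\dt\hat p^N-q_h^N)\ra=\int_0^t\Big\la K^N(s)-\frac1h\int_s^{\min\{s+h,t\}}K^N,\ \vartheta\,\dt\hat p^N(s)\Big\ra\,ds .
\]
By \eqref{hold}, the modulus of this expression is at most $C(h+\tau)^{1/2}$. For fixed $h$, Lemma \ref{divcurl} applies to $\vartheta q_h^N$. Sending first $N\to\infty$ and then $h\to0$, we obtain
\[
\liminf_N\int_0^t\la\Xi^N,\vartheta\,\dt\hat p^N\ra\ge\int_0^t\la\Xi,\vartheta\,\dt p\ra .
\]
Subtracting this from \eqref{glob} proves the lemma in cases (a) and (c).

In case (b) there is one more term. The stress $\sigma^N=D_EH(\bar Z^N)$ satisfies $\la\sigma^N,\nabla\psi\ra=\la\bar f^N,\psi\ra$ for $\psi\in V$. Therefore
\[
\int_0^t\la\sigma^N,\theta\,\nabla\dt\hat u^N\ra=\int_0^t\la\bar f^N,\theta\,\dt\hat u^N\ra-\la\sigma^N,\dt\hat u^N\otimes\nabla\theta\ra .
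\]
By \eqref{hold}, $\sigma^N$ converges strongly in $L^2(0,T;H^{-1}(\Omega))$. By Korn's inequality, $\dt\hat u^N$ converges weakly in $L^2(0,T;V)$. The right-hand side thus converges. Its limit is $\int_0^t\la\Gamma_E,\theta\nabla\dt u\ra$, since $\la\Gamma_E,\nabla\psi\ra=\la f,\psi\ra$ for $\psi\in V$.
\end{proof}

\subsection{Identification of the limit}

\begin{proof}[Proof of Proposition \ref{prop:stab}]
It suffices to show \eqref{flow} and $\Gamma=DH(Z)$. Relation \eqref{bal} then follows from Lemma \ref{global}, together with $\la\Gamma_E,\nabla\psi\ra=\la f,\psi\ra$ in case (b).

\emph{Cases (a) and (b).} We define
\[
B=\Gamma-DH(Z),\qquad d(t,x)=\int_0^t|B(s,x)|\,|\dt Z(s,x)|\,ds,
\]
so that $d\in L^\infty(0,T;L^1(\Omega))$. In Lemma \ref{local} we use $\bar\Sigma^N\cdot\dt\hat p^N=R(\dt\hat p^N)+R^*(\bar\Sigma^N)$ and weak lower semicontinuity. We also use, pointwise in $x$,
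\[
\int_0^tDH(\bar Z^N)\cdot\dt\hat Z^N\ge H(\bar Z^N(t))-H(Z(0)),\qquad\int_0^tDH(Z)\cdot\dt Z=H(Z(t))-H(Z(0)).
\]
Since $\bar Z^N(t)\rightharpoonup Z(t)$, we arrive at
\begin{equation}\label{rel}
\limsup_N\int_\Omega\theta H(\bar Z^N(t)|Z(t))+\int_0^t\!\!\int_\Omega\theta\big(R(\dt p)+R^*(\Sigma)-\Sigma\cdot\dt p\big)\le\int_\Omega\theta\,d(t).
\end{equation}
Both terms on the left are non-negative. By \eqref{hold} and the bound on $D^2H$, the inequality extends from dyadic $t$ to all $t$.

Let $\Omega_\rho=\{x:\sup_t|Z(t,x)|\le\rho\}$. These sets exhaust $\Omega$ up to a null set, since $Z(\cdot,x)\in H^1(0,T)$ for almost every $x$. The function $B$ is the weak limit of
\[
DH(\bar Z^N)-DH(Z)-D^2H(Z)(\bar Z^N-Z).
\]
For continuous $\psi=\psi(t)\ge0$, we conclude from \eqref{reg}, \eqref{rel} and Fatou's lemma that
\[
\int_0^T\!\!\int_{\Omega_\rho}\psi\theta|B|\le C_\rho\limsup_N\int_0^T\!\!\int_\Omega\psi\theta H(\bar Z^N|Z)\le C_\rho\int_0^T\!\!\int_\Omega\psi\theta\,d .
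\]
Hence $|B|\le C_\rho d$ almost everywhere in $(0,T)\times\Omega_\rho$. For almost every $x\in\Omega_\rho$ we thus have $\dt d\le C_\rho|\dt Z|\,d$ and $d(0,x)=0$. Gronwall's lemma gives $d=0$, and so $B=0$. Now \eqref{rel} yields $R(\dt p)+R^*(\Sigma)=\Sigma\cdot\dt p$, which is \eqref{flow}.

\emph{Case (c).} Choose a measurable $\Sigma^0\in\partial R(\dt p)$; it belongs to $L^2(0,T;L^2)$. By \eqref{glob} and weak convergence,
\[
\limsup_N\int_0^t\big\la\bar\Sigma^N-\Sigma^0+DH_p(\bar p^N)-DH_p(p),\ \dt\hat p^N-\dt p\big\ra\le0 .
\]
Set $\varphi(t)=\limsup_N\int_0^t\|\dt\hat p^N-\dt p\|^2$. Strong convexity of $R$ and the Lipschitz bound for $DH_p$ give
\[
\varphi(t)\le C\limsup_N\int_0^t\|\bar p^N-p\|^2\le CT\int_0^t\varphi .
\]
Since $\varphi$ is monotone, this extends from dyadic $t$ to all $t$, and $\varphi=0$. Thus $\bar p^N$ and $\dt\hat p^N$ converge strongly, and both claims follow.
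\end{proof}

\section{The time-stepping scheme}\label{s4}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
By \eqref{ubound}, we have $\cE(p;f_k)\ge\|\curl p\|^2-C(1+\|p\|)$. The functional
\[
p\mapsto\cE(p;f_k)+\tau\cR\Big(\frac{p-p_{k-1}}\tau\Big)
\]
is therefore coercive on $L^2$, and it has a minimizer $p_k$. We choose $u_k\in\fE(p_k,f_k)$. Since $\cR$ is continuous, the sum rule provides $\Sigma_k$ with \eqref{disc}.

Write $q_k=(p_k-p_{k-1})/\tau$. From \eqref{subg} and $\la\Sigma_k,q_k\ra\ge\cR(q_k)$ we get
\[
\cE(p_k;f_k)+c\tau\|q_k\|^2\le\cE(p_{k-1};f_{k-1})-\la f_k-f_{k-1},u_{k-1}\ra .
\]
Summation and \eqref{ubound} yield
\[
\max_k\|\curl p_k\|^2+\sum_k\tau\|q_k\|^2\le C\big(1+\max_k\|p_k\|\big)\le C\Big(1+\Big(\sum_k\tau\|q_k\|^2\Big)^{1/2}\Big).
\]
This bounds $\bar p^N$ and $\hat p^N$. The bound for $\bar u^N$ follows from \eqref{ubound}, and that for $\bar\Sigma^N$ from $|\Sigma_k|\le C(1+|q_k|)$.

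In case (b), we test the difference of two consecutive force balances with $u_k-u_{k-1}$. Since $DQ$ is Lipschitz and strongly monotone and $DH_e$ is monotone, Korn's inequality gives
\[
\|u_k-u_{k-1}\|_V\le C\big(\|p_k-p_{k-1}\|+\|f_k-f_{k-1}\|_{V^*}\big).
\]
Assumption \ref{ass:approx} is verified, and Propositions \ref{prop:stab} and \ref{prop:concepts} conclude the proof.
\end{proof}

\section{A load without solution}\label{s5}

We first construct a recursion that cannot be solved. We then choose data such that every weak solution would solve it.

\subsection{A recursion without orbits}

Let $I=(0,1)$ and fix $L\ge1600$, $K>0$ and $0<\gamma\le1/(16L)$. A \emph{program} is a sequence of \emph{phases} $(i_n,G_n)_{n\ge1}$, with types $i_n\in\{1,2\}$ and profiles $G_n\in W^{1,\infty}(I)$, such that $\|G_n\|_{W^{1,\infty}}=o(2^{-n})$. Phase $n$ is executed \emph{after} phase $n+1$, so there is no first phase. We set
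\[
h_n=\sup_{n'\ge n}\ \sup_I\,(G_{n'})_+=o(2^{-n}).
\]
An \emph{orbit} consists of measurable functions $a^n:I\to[0,\infty)^2$ and numbers $\lambda_n\ge0$, defined for all large $n$. We require that $a^n\to0$ almost everywhere and that, with $i=i_n$ and $j=3-i$,
\begin{gather}
a^n_j=a^{n+1}_j,\qquad a^n_i=\max\{a_i^{n+1},\ G_n-La^n_j-\lambda_n\},\label{rec}\\
\gamma\int_I(G_n-La_j^n-\lambda_n)_+\le\lambda_n\le\gamma\int_{\{G_n>-Kh_n\}}a_i^n .\label{lam}
\end{gather}
At each point, a large value of one component blocks the growth of the other. The points interact only through the number $\lambda_n$.

\begin{proposition}\label{prop:prog}
There is a program without orbit.
\end{proposition}

The program repeatedly tests whether one component dominates in a reasonable fraction of a given set. If it does not, the state is overwritten on a very fine pattern. We will see that finitely many and infinitely many corrections are both contradictory.

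\begin{proof}
\emph{Step 1: The program.} Divide $I$ into $4^2$ equal intervals, each of these into $5^2$ equal intervals, and so on. Let $U_k(y)\in\{0,\dots,k^2-1\}$ be the position of $y$ in the subdivision into $k^2$ parts. The $U_k$, $k\ge4$, are independent and uniformly distributed. The set $E_k=\{U_k<k\}$ has measure $1/k$. We call a set elementary if it is determined by finitely many $U_k$. Every measurable set can be approximated in measure by elementary sets.

Choose $\iota_k\in\{1,2\}$ and sets $B_k$ with $|B_k|\ge2/5$, determined by the $U_l$ with $l<k$, such that
\begin{equation}\label{often}
\sum_{k:\ (\iota_k,B_k)=(i,B)}\frac1k=\infty\qquad\text{for all $i$ and all elementary $B$ with }|B|\ge\tfrac25 .
\end{equation}
For instance, enumerate the pairs $(i,B)$ and use the $l$-th pair for all large odd multiples $k$ of $2^l$.

The program consists of stages $k\ge4$, and stage $k$ is executed after stage $k+1$. Stage $k$ leads from a level $\Lambda_k$ to a level $\Lambda_{k-1}$; all levels are integer powers of $8$. Let $P$ be the smallest power of $8$ with
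\[
\Delta:=\frac{\gamma P}{32k}\ge2L\Lambda_k;\qquad\text{then }\Delta\le16L\Lambda_k\text{ and }k\Delta\le P .
\]
A \emph{round} of level $\Lambda$ on a set $Y$ consists of two phases, of types $1$ and $2$, with profile $\Lambda$ on $Y$ and $-KP$ elsewhere. Stage $k$ has four parts, executed in this order:
\begin{enumerate}
\item[(P1)] Rounds of levels $8\Lambda_k,64\Lambda_k,\dots,P/8$ on $I\setminus E_k$.
\item[(P2)] One phase of type $\iota_k$. Its profile is $P$ on $B_k\setminus E_k$, is $(k-U_k)\Delta$ on $E_k$, and is $-KP$ elsewhere.
\item[(P3)] Rounds of levels $8\Lambda_k,64\Lambda_k,\dots,P/8$ on $E_k$.
\item[(P4)] Rounds of levels $P,8P,\dots,\Lambda_{k-1}$ on $I$.
\end{enumerate}
We replace the step functions in (P1)--(P3) by smaller Lipschitz functions that agree with them outside a set $N_k'$ with $|N_k'|\le k^{-2}$. We do this in such a way that the quotients $G_n/\Lambda_k$ do not depend on $\Lambda_k$.

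Starting from $\Lambda_3=1$, we choose the $\Lambda_k$ successively. Dividing $\Lambda_k$ by $8$ adds two phases to (P4), and so halves $2^n\|G_n\|_{W^{1,\infty}}$ in (P1)--(P3). We can thus make this quantity at most $1/k$ in these parts. In (P4), for $k\ge5$, it is bounded by its value in the earliest phase of stage $k-1$. Hence we have defined a program.

\emph{Step 2: Safe points.} Suppose that an orbit exists, and consider only large $k$. We have
\begin{equation}\label{inv}
\max\{a_1^n,a_2^n\}\le h_n,\qquad L\min\{a_1^n,a_2^n\}\le h_n .
\end{equation}
The first bound follows from \eqref{rec} and $a^n\to0$. For the second, consider the most recent phase in which a component $a_i$ increased at the given point. In that phase $La_j\le h_n$ by \eqref{rec}, and $a_j$ has not changed since.

Set $\eta=1/200$, so that $L\eta\ge8$. We call a point \emph{$(i,\Lambda)$-safe} if $a_i\ge\eta\Lambda$ and $La_{3-i}\le\Lambda$ there. No point is both $(1,\Lambda)$-safe and $(2,\Lambda)$-safe. Two rules follow from \eqref{rec}.
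\begin{enumerate}
\item[(S1)] A phase with $G_n(y)\le8\Lambda$ preserves $(i,\Lambda)$-safety of $y$. Indeed, $La_i\ge8\Lambda$, so $a_{3-i}$ cannot increase.
\item[(S2)] A round whose profiles equal $8\Lambda$ at $y$, and in which $\lambda_n\le\Lambda$, turns $(i,\Lambda)$-safety of $y$ into $(i,8\Lambda)$-safety. Indeed, $a_{3-i}$ is unchanged and afterwards $a_i\ge6\Lambda$.
\end{enumerate}
The condition $\lambda_n\le\Lambda$ holds in every round of level $8\Lambda$. In (P1) and (P4), \eqref{lam} gives $\lambda_n\le\gamma h_n\le8\gamma\Lambda$. In (P3), the domain of the last integral in \eqref{lam} is contained in $E_k$, where $a_i\le\max\{k\Delta,8\Lambda\}$. Hence $\lambda_n\le\gamma\max\{\Delta,8\Lambda\}\le16L\gamma\Lambda\le\Lambda$.

\emph{Step 3: The effect of stage $k$.} Let $S_k^i$ be the set of points that are $(i,\Lambda_k)$-safe at the start of stage $k$. Write $\iota=\iota_k$, and let $\lambda$ be the value of $\lambda_n$ in (P2). We define
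\[
T_k=\{y\in E_k:(k-U_k)\Delta-\lambda\ge\Delta\},\qquad N_k=N_k'\cup\{y\in E_k:0<(k-U_k)\Delta-\lambda<\Delta\}.
\]
The set $T_k$ is determined by $U_k$, and $|N_k|\le2k^{-2}$. We claim that
\begin{gather}
T_k\setminus N_k\subset S^\iota_{k-1},\qquad S_k^i\setminus(T_k\cup N_k)\subset S^i_{k-1}\quad(i=1,2),\label{e1}\\
|B_k\cap S_k^\iota|\ge\tfrac18\quad\Longrightarrow\quad T_k=\emptyset,\label{e2}\\
|B_k\cap S^\iota_{k-1}|\le\eta\quad\Longrightarrow\quad|T_k|\ge\tfrac1{4k}.\label{e3}
\end{gather}

Points of $E_k$ are not changed by (P1). After (P2), a point of $T_k\setminus N_k$ thus has $a_{3-\iota}\le\Lambda_k$ and $a_\iota\ge\Delta-L\Lambda_k\ge L\Lambda_k$. It is $(\iota,\Lambda)$-safe for the level $\Lambda\in[L\Lambda_k,8L\Lambda_k)$, and $\Lambda\le P/8$. Rules (S1) and (S2) give the first inclusion in \eqref{e1}. A point of $E_k\setminus(T_k\cup N_k)$ is changed by neither (P1) nor (P2), and (S2) applies to it in (P3) and (P4). For a point outside $E_k\cup N_k$, we use (S2) in (P1) and (P4), and (S1) in between. This proves \eqref{e1}.

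Under the hypothesis of \eqref{e2}, the set $(B_k\cap S_k^\iota)\setminus(E_k\cup N_k)$ has measure at least $1/10$. Its points are $(\iota,P/8)$-safe after (P1). In (P2), the first integrand in \eqref{lam} is therefore at least $P-P/8-\gamma P\ge P/2$ on this set. Hence $\lambda\ge\gamma P/20>k\Delta$, and $T_k$ is empty.

A point with $a_\iota\ge\eta P$ after (P2) is $(\iota,P)$-safe by \eqref{inv}. By (S1) and (S2), it belongs to $S_{k-1}^\iota$. Under the hypothesis of \eqref{e3}, the upper bound in \eqref{lam} thus gives
\[
\lambda\le\gamma\int_{B_k\cup E_k}a_\iota\le\gamma P\Big(2\eta+\frac1k\Big)\le\frac{\gamma P}{64}=\frac{k\Delta}2 .
\]
Therefore $T_k\supset\{U_k\le k/2-1\}$, which proves \eqref{e3}.

\emph{Step 4: The series $\sum|T_k|$ cannot converge.} If it does, choose $k_1$ with $\sum_{k>k_1}(|T_k|+|N_k|)\le\eta/2$. By \eqref{e1}, $|S_k^i\setminus S^i_{k_1}|\le\eta/2$ for all $k\ge k_1$. For one value of $i$ we have $|S^i_{k_1}|\le1/2$. Choose an elementary set $B$ that differs from $I\setminus S_{k_1}^i$ by a set of measure at most $\eta/2$. Then $|B|\ge2/5$ and $|B\cap S_k^i|\le\eta$ for all $k\ge k_1$. Now \eqref{e3} and \eqref{often} give $\sum|T_k|=\infty$, a contradiction.

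\emph{Step 5: The series $\sum|T_k|$ cannot diverge.} The sets $T_k$ are independent. If the series diverges, almost every point lies in infinitely many of them, by the Borel--Cantelli lemma. Let $Y_k^i$ be the set of $y$ for which the smallest $l>k$ with $y\in T_l$ has $\iota_l=i$. The sets $Y_k^1$, $Y_k^2$ partition $I$ up to a null set, and they are independent of $B_k$ and of $T_k$. By \eqref{e1}, $Y_k^i\subset S_k^i\cup\bigcup_{l>k}N_l$. Hence
\[
|B_k\cap S_k^i|\ge\tfrac25|Y_k^i|-o(1).
\]
Since $2/15>1/8$, \eqref{e2} shows for large $k$ that $T_k\ne\emptyset$ implies $|Y_k^{\iota_k}|<1/3$. In this case, as $|T_k|\le1/4$,
\[
|Y_{k-1}^{\iota_k}|=|Y_k^{\iota_k}|+|T_k|\big(1-|Y_k^{\iota_k}|\big)\in\Big[\,|Y_k^{\iota_k}|+\tfrac23|T_k|,\ \tfrac12\,\Big].
\]
If $T_k=\emptyset$, then $Y_{k-1}^i=Y_k^i$. The numbers $m_k=\min_i|Y_k^i|\in[0,1/2]$ therefore satisfy $m_{k-1}\ge m_k+\frac23|T_k|$ for all large $k$. Summation gives $\sum|T_k|<\infty$, a contradiction.
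\end{proof}

\subsection{The data}

\paragraph{Constants and domain.}
Choose $\mu\in(0,1/2)$ with $(1-\mu^2)/(2\mu)\ge1600$, and set $m=1+\mu^2$. On the square $S=(-b,b)^2$, with variable $x'=(x_2,x_3)$, consider $A=m-2\Delta'$ with Dirichlet conditions. We use the notation
\[
\bar z=\fint_Sz,\qquad\|z\|_A^2=\fint_S\big(m|z|^2+2|\nabla'z|^2\big),\qquad\Theta=A^{-1}1,\qquad\kappa=\bar\Theta .
\]
By the maximum principle, $0<\Theta\le1/m$. Since $\kappa=\max_{\varphi\in H^1_0(S)}(2\bar\varphi-\|\varphi\|_A^2)$, we have $\kappa\to1/m$ as $b\to\infty$. We fix $b$ with $\kappa\ge1-\mu^2$ and set
\[
L=\frac{\mu\kappa}{m-\kappa}\ge1600,\qquad K=\frac\kappa{m-\kappa},\qquad\gamma=\frac m{\ell(m-\kappa)},\qquad\nu=1-\frac\ell{m(\ell-1)} .
\]
Here $\ell\ge2$ is chosen so large that $\gamma\le1/(16L)$ and $\nu>0$. Let
\[
\Omega=(0,1+\ell)\times S,\qquad\Gamma_D=\{0,1+\ell\}\times S,\qquad y=x_1 .
\]
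The recursion will take place over $I=(0,1)$. The part over $I'=(1,1+\ell)$ will act as an elastic spring that produces the numbers $\lambda_n$.

\paragraph{Energies and dissipation.}
Let $\one=(1,1)$, $d_1=(1,-\mu)$, $d_2=(-\mu,1)$, $c_\ell=\ell/(1+\ell)$, and
\[
C_0=\{v=s_1d_1+s_2d_2:\ s_1,s_2\ge0,\ v_1,v_2\le1/\kappa\}\subset[-2,2]^2 .
\]
The point $\one$ is an interior point of $C_0$, and $c_\ell\one\in C_0$. We take $Q(\zeta)=|\zeta|^2$ and
\[
H_e(E)=\begin{cases}0&\text{if }E_{11}=E_{22}=E_{33}=E_{23}=0\text{ and }(2E_{12},2E_{13})+c_\ell\one\in C_0,\\+\infty&\text{otherwise.}\end{cases}
\]
We split a matrix $p$ into its first row $\beta=(\beta_1,\beta')\in\R\times\R^2$, the vector $w=(p_{21},p_{31})$, and the remaining $2\times2$ block $p_r$. Set
\[
H_p(p)=\tfrac12|\mu w-\mu^{-1}\beta'|^2\quad\text{if }p_r=0,\qquad H_p(p)=+\infty\quad\text{otherwise.}
\]
Let $\Psi(s)=s^2$ for $0\le s\le1/2$ and $\Psi(s)=s-1/4$ for $s\ge1/2$. With the same splitting of $\xi$, the $\ell^1$-norm $|\cdot|_1$, and $c_\mu=4\mu^{-2}+7$, we define
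\[
R(\xi)=\Psi(|\xi_\beta|_1+2|\xi_w|_1)+c_\mu(|\xi_\beta|_1-1)_++(|\xi_\beta|_1-1)_+^2+(|\xi_w|-1)_+^2+|\xi_r|^2 .
\]
This function is convex and satisfies $c|\xi|^2\le R(\xi)\le C|\xi|^2$. The row $\beta$ will move at unit speed. Its only purpose is to create a yield threshold for $w$ while keeping $R$ quadratic at the origin.

\paragraph{Initial value and load.}
Let $\phi=\operatorname{dist}(\cdot,\partial\Omega)$; almost everywhere, $\nabla\phi$ is one of the vectors $\pm e_l$. Let $v^0=0$ on $I$ and $v^0=\one$ on $I'$. We define $p_0\in X$ by
\[
\beta_0=-4\nabla\phi,\qquad w_0=\big(v^0(y)/\kappa-(c_\ell+2)\one\big)\Theta(x'),\qquad(p_0)_r=0 .
\]

Take the program of Proposition \ref{prop:prog}, and choose $n_1$ with $h_n\le2^{-n}$ for $n\ge n_1$. Let $J_n=[2^{-n},2^{1-n}]$, with midpoint $t_n$. For $n\ge n_1$, $t\in J_n$ and $y\in I$, we set
\begin{align*}
\zeta_n(t)&=\nu|t-t_n|+1200\,\big(|t-t_n|-2^{-n-2}\big)_+,\\
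g(y,t)&=\max\{-100t,\ (m-\kappa)G_n(y)-\zeta_n(t)\}.
\end{align*}
Then $g\le h_n\le t$ on $J_n$, and $g=-100t$ at the endpoints of $J_n$. We define $F(y,t)\in\R^2$ by
\[
F\cdot d_i=g,\qquad F\cdot d_j=-100t\qquad(i=i_n,\ j=3-i).
\]
On $I'$ we set $F(y,t)=(1-2(y-1)/\ell)F(1,t)$, which has mean zero. For $t\ge2^{1-n_1}$ we keep $F$ constant in time. The function $F$ is Lipschitz in $(y,t)$, and $|F|\le Ct$. The load is $f=(0,-\partial_yF)$. For $u\in V$ we have $\la f,u\ra=\int_\Omega F\cdot\partial_1(u_2,u_3)$. Items 1--3 of Theorem \ref{thm:non} are satisfied.

\subsection{Reduction to the recursion}

\begin{proof}[Proof of Theorem \ref{thm:non}]
Suppose that a weak solution exists. By Proposition \ref{prop:concepts}, it satisfies \eqref{bal}--\eqref{flow}. We may assume that $T$ is small. We use repeatedly the chain rule of \cite[Lemme 3.3]{Bre}: if $\Phi$ is convex and lower semicontinuous on a Hilbert space, $z$ is $H^1$ in time, and $\xi\in\partial\Phi(z)$ is $L^2$ in time, then $\Phi(z)$ is absolutely continuous with derivative $\la\xi,\dt z\ra$.

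\emph{Step 1: The equations.} If $u\in V$ has finite energy, then $\partial_1u_1=0$, hence $u_1=0$. Moreover, $(u_2,u_3)$ is an infinitesimal rigid motion of almost every cross-section. Through $\hat v:=\partial_1(u_2,u_3)=v-c_\ell\one$, such displacements correspond exactly to the fields in
\[
\mathcal A=\Big\{v=\alpha(y)+\omega(y)x'^\perp:\ v\in C_0\text{ a.e.},\ \int_0^{1+\ell}(v-v^0)\,dy=0\Big\},
\]
where $x'^\perp=(-x_3,x_2)$. A field $p$ with $p_r=0$ lies in $X$ if and only if $\beta\in H_0(\Omega,\curl)$ and $w\in L^2(0,1+\ell;H^1_0(S))$, as one sees by extending it by zero. With $M=\operatorname{diag}(2,1+\mu^{-2},1+\mu^{-2})$, the energy density is
\[
\tfrac12|\hat v|^2-\hat v\cdot(w+\beta')+\tfrac m2|w|^2+|\nabla'w|^2+\tfrac12M\beta\cdot\beta+|\curl\beta|^2 .
\]
Therefore \eqref{bal} implies
\[
\Sigma_\beta=(0,\hat v)-M\beta-2\curl\curl\beta,\qquad\Sigma_w=\hat v-Aw .
\]
The second equation holds on almost every cross-section.

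\emph{Step 2: The first row.} Set $\tilde\beta=(t-4)\nabla\phi$ and $\tilde\Sigma=(0,\hat v)-M\tilde\beta$. For $|\xi_\beta|_1>1/2$, the function $R$ is a sum of functions of $\xi_\beta$, $\xi_w$ and $\xi_r$. Whatever the values of $\xi_w$ and $\xi_r$, its partial subdifferential at $\xi_\beta=\nabla\phi$ is
\[
\{\sigma\in\R^3:\ \sigma\cdot\nabla\phi=|\sigma|_\infty\in[1,1+c_\mu]\}.
\]
This set contains $\tilde\Sigma$, because $|\hat v|_\infty\le3$ and $t\le1$. Monotonicity gives $(\Sigma_\beta-\tilde\Sigma)\cdot\dt(\beta-\tilde\beta)\ge0$. Since $\curl\tilde\beta=0$, the quantity
\[
\int_\Omega\tfrac12M(\beta-\tilde\beta)\cdot(\beta-\tilde\beta)+|\curl(\beta-\tilde\beta)|^2
\]
is non-increasing. It vanishes initially, so $\beta=\tilde\beta$.

For $z=w-w_0$, the flow rule now reads
\begin{equation}\label{zeq}
v-v^0/\kappa-Az\in\partial(r_1+r_2)(\dt z),\qquad z(0)=0,
\end{equation}
where
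\[
r_1(\xi)=4(\xi_1)_-+4(\xi_2)_-,\qquad r_2(\xi)=(|\xi|-1)_+^2,\qquad\xi_-=\max\{-\xi,0\}.
\]

\emph{Step 3: A rough bound.} Over $I'$ we have $v-v^0/\kappa\in[-4,0]^2=\partial(r_1+r_2)(0)$. By monotonicity, $\|z\|_A$ is non-increasing there, so $z=0$. For $y\in I$ we test \eqref{zeq} with $\dt z$ and use $|v|\le3$:
\[
\int_0^t\!\fint_Sr_2(\dt z)\le3\int_0^t\!\fint_S|\dt z| .
\]
Since $r_2(\xi)\ge4|\xi|-8$, we obtain, for almost every $y\in I$ and all $t$,
\begin{equation}\label{rough}
\fint_S|z(t)|\le\int_0^t\!\fint_S|\dt z|\le8t .
\end{equation}

\emph{Step 4: The elastic problem.} On each cross-section, $\beta'$ is the gradient of a function in $H^1_0(S)$. It is therefore orthogonal to all fields $\alpha+\omega x'^\perp$. By symmetry, $\Theta x'^\perp$ has mean zero, and $\bar w_0-v^0$ is constant. It follows that $v(t)$ is the $L^2$-projection of $v^0+z+F$ onto $\mathcal A$.

Let $t\in J_n$, $i=i_n$, $j=3-i$. Define $s=s(y,t)$ on $I$ by
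\begin{equation}\label{seq}
ms=\Big(d_i\cdot\bar z+g-\frac m\ell\int_Is\Big)_+ .
\end{equation}
Integration over $I$ gives a monotone scalar equation for $\int_Is$, so there is exactly one solution. By \eqref{rough}, $0\le s\le9t$, and $s=0$ wherever $g=-100t$. We claim that
\begin{equation}\label{vform}
v=s\,d_i\ \text{ over }I,\qquad v=\one+F+\pi\ \text{ over }I',\qquad\text{where }\pi=-\frac{d_i}\ell\int_Is .
\end{equation}
For small $t$, this field belongs to $\mathcal A$. To identify it as the projection, we show that
\[
\fint_S(v-v^0-z-F-\pi)\cdot(\tilde v-v)\ge0
\]
for all $\tilde v\in\mathcal A$ and almost every $y$. This suffices, since the constant vector $\pi$ drops out after integration in $y$.

Over $I'$ the integrand vanishes. Over $I$, write $\tilde v=\tilde\alpha+\tilde\omega x'^\perp=\tilde s_id_i+\tilde s_jd_j$ and $\varrho=sd_i-\bar z-F-\pi$. The average in question equals
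\[
(\varrho\cdot d_i)\Big(\fint_S\tilde s_i-s\Big)+(\varrho\cdot d_j)\fint_S\tilde s_j-\tilde\omega\fint_Sz\cdot x'^\perp .
\]
By \eqref{seq}, $\varrho\cdot d_i\ge0$, with equality if $s>0$. The first term is therefore non-negative. In the second term, $\varrho\cdot d_j\ge(100-9-12-9)t=70t$. The function $\tilde s_j$ is affine and non-negative on $S$, and its gradient has length at least $|\tilde\omega|/\sqrt2$. Hence $b|\tilde\omega|\le\sqrt2\fint_S\tilde s_j$. By \eqref{rough}, the modulus of the third term is at most $16t\fint_S\tilde s_j$. This proves \eqref{vform}.

Since $\ell>1$, the solution of \eqref{seq} depends in a Lipschitz way on $(\bar z,g)$ in $L^2(I)$. It vanishes at the endpoints of $J_n$. Consequently, $v(y,\cdot)\in H^1(0,T)$ and $v(y,0)=0$ for almost every $y\in I$.

\emph{Step 5: A sharper bound.} Fix $y\in I$ and $t\in J_n$. For $l=1,2$ set $\mathsf n_l=\int_0^t\fint_S(\dt z_l)_-$. Then $\mathsf n:=\mathsf n_1+\mathsf n_2\le12t$, and $\bar z_1,\bar z_2\ge-\mathsf n$ on $(0,t)$. By \eqref{seq} and \eqref{vform}, the function $\varphi_l=\bar z_l+\mathsf n+h_n$ satisfies
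\[
0\le\varphi_l-v_l\le30t\le1\qquad\text{on }(0,t).
\]
We test the $l$-th component of \eqref{zeq} with $\dt z_l$ and obtain
\[
\tfrac12\|z_l(t)\|_A^2+4\mathsf n_l\le\int_0^tv_l\,\dt\bar z_l\le\int_0^t\varphi_l\,\dt\bar z_l+\mathsf n_l=\tfrac12\bar z_l(t)^2+(\mathsf n+h_n)\bar z_l(t)+\mathsf n_l .
\]
The Cauchy--Schwarz inequality for $\|\cdot\|_A$, applied to $z_l$ and $\Theta$, gives $\bar z_l^2\le\kappa\|z_l\|_A^2$. Summing over $l$, we find
\[
\tfrac12(\kappa^{-1}-1)|\bar z(t)|^2+3\mathsf n\le\sqrt2\,(\mathsf n+h_n)|\bar z(t)| .
\]
Since $|\bar z(t)|\le8t$ is small, it follows that $|\bar z(t)|\le Ch_n=o(2^{-n})$.

For $|t-t_n|\ge2^{-n-2}$ we have $g\le\max\{-100t,\ h_n-\nu2^{-n-2}\}$, and so $s=0$ if $n$ is large. Thus $|\dt g|\le\nu$ almost everywhere on $\{s>0\}$. Differentiation of \eqref{seq} yields
\[
|\dt s|\le|\dt\bar z|+\nu+\frac1\ell\int_I|\dt s| .
\]
We integrate over $I$ and insert the result, to get
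\begin{equation}\label{speed}
|\dt s|\le|\dt\bar z|+\frac1{\ell-1}\int_I|\dt\bar z|+\frac\ell{\ell-1}\,\nu .
\end{equation}

\emph{Step 6: Separation of variables.} For $y\in I$ let
\[
a_l(y,t)=\max_{t'\le t}v_l(y,t')\ge0,\qquad\tilde z=a\,\Theta .
\]
Then $v_l-a_l\in[-4,0]$, $\dt a_l\ge0$ and $(v_l-a_l)\dt a_l=0$. This means that $v-A\tilde z=v-a\in\partial r_1(\dt\tilde z)$. Adding the subgradient inequalities for this inclusion and for \eqref{zeq}, we find
\begin{equation}\label{comp}
\frac12\int_I\|z(t)-\tilde z(t)\|_A^2+\int_0^t\!\!\int_I\fint_Sr_2(\dt z)\le\int_0^t\!\!\int_I\fint_Sr_2(\dt\tilde z).
\end{equation}
On $J_n$, the function $a_j$ is constant in time and $|\dt a_i|\le|\dt s|$. Using $\Theta\le1/m$ and \eqref{speed},
\[
|\dt\tilde z|\le\frac1m|\dt\bar z|+\frac1{m(\ell-1)}\int_I|\dt\bar z|+\nu\cdot1 .
\]
The three weights on the right add up to $1$, and $r_2$ vanishes on the unit ball. Jensen's inequality therefore gives
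\[
\int_I\fint_Sr_2(\dt\tilde z)\le(1-\nu)\int_I\fint_Sr_2(\dt z).
\]
With \eqref{comp}, we conclude that $z=a\Theta$, and hence $\bar z=\kappa a$.

\emph{Step 7: The orbit.} For $t\in J_n$ set
\[
\lambda(t)=\frac{\zeta_n(t)}{m-\kappa}+\gamma\int_Is,\qquad Y=G_n-La_j-\lambda(t),\qquad\lambda_n=\min_{J_n}\lambda\ge0 .
\]
The truncation at $-100t$ in the definition of $g$ is active only where $s=0$, so it can be omitted in \eqref{seq}. That equation becomes
\begin{equation}\label{sY}
ms=\big(\kappa a_i+(m-\kappa)Y\big)_+ .
\end{equation}
Since $s\le a_i$, we get $Y\le a_i$, and then $s\ge Y_+$. If $s=a_i>0$, then $Y=a_i$. On $J_n$, the function $a_i$ is thus the maximum of its initial value and the running maximum of $Y$. For $a^n:=a(\cdot,2^{1-n})$ this is \eqref{rec}. We also have $a^n\to0$, so that $a_i^n\le h_n$.

At a time at which $\lambda$ is minimal,
\[
\lambda_n\ge\gamma\int_Is\ge\gamma\int_I(G_n-La_j^n-\lambda_n)_+ .
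\]
At the time $t_n$ we have $\lambda_n\le\lambda(t_n)=\gamma\int_Is$. Here $s\le a_i^n$, and \eqref{sY} shows that $s=0$ on $\{G_n\le-Kh_n\}$. This proves \eqref{lam}. We have found an orbit, in contradiction to Proposition \ref{prop:prog}.
\end{proof}

\appendix
\section{The marginal functional}\label{app}

\begin{lemma}[Chain rule]\label{chain}
Let $u\in L^2(0,T;V)$, $p\in H^1(0,T;L^2)$, $\Sigma\in L^2(0,T;L^2)$ and $f\in H^1(0,T;V^*)$ satisfy \eqref{bal} for almost every time. Then $e(t)=\cE(p(t);f(t))$ is absolutely continuous on $[0,T]$, and $e'=-\la\Sigma,\dt p\ra-\la\dt f,u\ra$.
\end{lemma}

\begin{proof}
For almost all $s$ and $t$, two applications of \eqref{subg} give
\begin{align*}
e(t)-e(s)&\ge-\la\Sigma(s),p(t)-p(s)\ra-\la f(t)-f(s),u(t)\ra,\\
e(t)-e(s)&\le-\la\Sigma(t),p(t)-p(s)\ra-\la f(t)-f(s),u(s)\ra .
\end{align*}
In particular, $e$ is integrable. We set $t=s+h$ and divide by $h$. As $h\to0$, both right-hand sides converge in $L^1_{\rm loc}$ to the asserted derivative. Thus $e$ agrees almost everywhere with an absolutely continuous function $\tilde e$ that has this derivative.

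Now fix any $t\in[0,T]$. Lower semicontinuity gives $e(t)\le\tilde e(t)$. Since $\Sigma\in L^2(0,T;L^2)$, there is a sequence $s\to t$ along which \eqref{bal} holds, $e(s)=\tilde e(s)$, and $|t-s|^{1/2}\|\Sigma(s)\|\to0$. We also have $\|p(t)-p(s)\|\le C|t-s|^{1/2}$. The first inequality above, with any element of $\fE(p(t),f(t))$ in place of $u(t)$, yields $e(t)\ge\tilde e(t)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:concepts}]
The flow rule is equivalent to $\cR(\dt p)+\cR^*(\Sigma)=\la\Sigma,\dt p\ra$. Lemma \ref{chain} therefore gives the energy identity of Item 1. It implies the inequality of Definition \ref{def:weak}, because $u\in\fE(p,f)$.

In Item 2, Korn's inequality shows that $\fE(p,f)$ has exactly one element $u$, which is a Lipschitz function of $(p,f)$. Hence $u\in L^2(0,T;V)$, and \eqref{bal} holds. Lemma \ref{chain} turns the energy inequality into
\[
\int_0^t\cR(\dt p)+\cR^*(\Sigma)-\la\Sigma,\dt p\ra\le0 .
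\]
The integrand is non-negative, so it vanishes, and \eqref{flow} follows.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BPS} S.~Bauer, D.~Pauly, M.~Schomburg. The Maxwell compactness property in bounded weak Lipschitz domains with mixed boundary conditions. \emph{SIAM J. Math. Anal.} 48 (2016).
\bibitem{Bre} H.~Br\'ezis. \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert.} North-Holland, 1973.
\bibitem{BKS} M.~Brokate, P.~Krej\v c\'\i, H.~Schnabel. On uniqueness in evolution quasivariational inequalities. \emph{J. Convex Anal.} 11 (2004), 111--130.
\bibitem{CV} P.~Colli, A.~Visintin. On a class of doubly nonlinear evolution equations. \emph{Comm. Partial Differential Equations} 15 (1990).
\bibitem{Daf} C.~M.~Dafermos. The second law of thermodynamics and stability. \emph{Arch. Rational Mech. Anal.} 70 (1979).
\bibitem{EHN} F.~Ebobisse, K.~Hackl, P.~Neff. A canonical rate-independent model of geometrically linear isotropic gradient plasticity with isotropic hardening and plastic spin accounting for the Burgers vector. arXiv:1603.00271.
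\bibitem{FD} G.~Friesecke, G.~Dolzmann. Implicit time discretization and global existence for a quasi-linear evolution equation with nonconvex energy. \emph{SIAM J. Math. Anal.} 28 (1997).
\bibitem{God} A.~N.~Godunov. Peano's theorem in Banach spaces. \emph{Funct. Anal. Appl.} 9 (1975).
\bibitem{KNNC} N.~Kraynyukova, P.~Neff, S.~Nesenenko, K.~Che\l mi\'nski. Well-posedness for dislocation based gradient visco-plasticity with isotropic hardening. arXiv:1411.1295.
\bibitem{MRS} A.~Mielke, R.~Rossi, G.~Savar\'e. Nonsmooth analysis of doubly nonlinear evolution equations. \emph{Calc. Var. Partial Differential Equations} 46 (2013).
\bibitem{MT} A.~Mielke, F.~Theil. On rate-independent hysteresis models. \emph{NoDEA Nonlinear Differential Equations Appl.} 11 (2004).
\bibitem{NCA} P.~Neff, K.~Che\l mi\'nski, H.-D.~Alber. Notes on strain gradient plasticity: finite strain covariant modelling and global existence in the infinitesimal rate-independent case. \emph{Math. Models Methods Appl. Sci.} 19 (2009).
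\bibitem{NN} S.~Nesenenko, P.~Neff. Well-posedness for dislocation based gradient viscoplasticity I: subdifferential case. \emph{SIAM J. Math. Anal.} 44 (2012).
\bibitem{PRS} A.~Pinzi, F.~Riva, G.~Savar\'e. A direct method for doubly nonlinear equations via convexification in spaces of measures and duality. arXiv:2602.09808.
\bibitem{RS} M.~R\"oger, B.~Schweizer. Strain gradient visco-plasticity with dislocation densities contributing to the energy. arXiv:1704.05326 (2017).
\bibitem{YY} K.~Yano, M.~Yor. Around Tsirelson's equation, or: The evolution process may not explain everything. \emph{Probab. Surv.} 12 (2015), 1--12.
\end{thebibliography}
\end{document}
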